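\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\numberwithin{equation}{section}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Ll}{\mathfrak L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[IPDSAW from the critical window to zero temperature]{Interacting partially directed self-avoiding walk. The Wulff shape from the critical window to zero temperature}
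\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmona, Nguyen and P\'etr\'elis proved that the interacting partially directed self-avoiding walk of length $L$ converges to a Wulff shape when its interaction intensity $\beta>\beta_c$ is fixed. We let $\beta$ depend arbitrarily on $L$ and find the exact range of this theorem: it holds if and only if $(\beta-\beta_c)L^{2/3}\to\infty$ and $\beta\le(\frac12+o(1))\log L$. We identify the limit on the other side of both thresholds. The number of monomers outside the largest bead is shown to be $O(1+(\beta-\beta_c)^{-3/2})$, uniformly in $L$ and $\beta$, and the exponent is optimal. For bounded $\beta$, and all the way down to the critical window, we also obtain the Gaussian fluctuations of the shape under the polymer measure and an equivalent of the partition function. The main tool is a local limit theorem for the geometric area of a random walk bridge in the moderate and large deviation regimes.
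\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model and physical insight}
The interacting partially directed self-avoiding walk (IPDSAW) models a polymer whose monomers attract each other. It is a self-avoiding path of $\Z^2$ that starts at the origin, steps north, south or east, and ends with an east step. Such a path is described by the signed lengths of its vertical stretches, so the set of configurations of length $L$ is
\[
\Omega_L=\bigcup_{N=1}^L\Big\{l\in\Z^N:\ N+\sum_{i=1}^N|l_i|=L\Big\}.
\]
We call $N=N(l)$ the horizontal extension. Each contact between neighbouring stretches is rewarded by $\beta>0$:
\[
P_{L,\beta}(l)=\frac{e^{\beta H(l)}}{Z_{L,\beta}},\qquad H(l)=\sum_{i=1}^{N-1}\min(|l_i|,|l_{i+1}|)\,\ind_{\{l_il_{i+1}<0\}}.
\]

The attraction favours long stretches of alternating signs. A \emph{bead} is a maximal block of consecutive stretches within which $l_il_{i+1}<0$; a stretch of length zero is a bead by itself. The length of a bead is the sum of $|l_i|+1$ over the block. We write $O_L$ for the number of monomers outside the largest bead, that is, $L$ minus its length.

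Let $S_L\subset\R^2$ be the union of the unit squares centred at the sites of the path. With $l_0=l_{N+1}=0$, the middle line and the two envelopes are
\[
M_i=l_1+\dots+l_{i-1}+\tfrac12l_i,\qquad \cE_i^\pm=M_i\pm\tfrac12|l_i|,\qquad 0\le i\le N+1.
\]

\subsection{Collapse transition and Wulff shape}
Let $\bP_\beta$ be the law of the random walk $V_n=U_1+\dots+U_n$ with
\[
\bP_\beta(U_1=k)=\frac{e^{-\beta|k|/2}}{c_\beta},\quad k\in\Z,\qquad c_\beta=\frac{1+e^{-\beta/2}}{1-e^{-\beta/2}}.
\]
The function $\lambda_\beta=\beta-\log c_\beta$ is increasing, and its zero $\beta_c$ is the collapse point: the free energy equals $\beta$ exactly when $\beta\ge\beta_c$ (see \cite{NP,CNP}). We write $\varsigma>0$ for the derivative of $\lambda_\beta$ at $\beta_c$, and $\sigma^2=\bE_{\beta_c}(U_1^2)$. For $|h|<\beta/2$ and $s\in[0,1]$, set
\begin{gather*}
\Ll(h)=\log\bE_\beta(e^{hU_1})=\log\frac{\cosh(\beta/2)-1}{\cosh(\beta/2)-\cosh h},\qquad \Lambda(h)=\int_0^1\Ll(hx)\,dx,\\
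\gamma_h(s)=\int_0^s\Ll'(h(1-2x))\,dx=\frac{\Ll(h)-\Ll(h(1-2s))}{2h}.
\end{gather*}
The dependence on $\beta$ is left implicit. Note that $h\Lambda'+\Lambda=\Ll$ and $\int_0^1\gamma_h=\Lambda'(h)/2$.

For $\beta>\beta_c$, let $h_\beta$ be the positive solution of $\Ll(h)=\lambda_\beta$, and define $a_\beta$ by
\[
\cosh h_\beta=e^{-\beta/2}\cosh\beta,\qquad a_\beta=\sqrt{2/\Lambda'(h_\beta)}.
\]
The Shape Theorem \cite[Theorem D]{CNP} states that, for fixed $\beta>\beta_c$, the set $S_L/\sqrt L$ converges in probability, for the Hausdorff distance $d_H$, to
\[
\big\{(x,y):0\le x\le a_\beta,\ |y|\le\tfrac12a_\beta\gamma_{h_\beta}(x/a_\beta)\big\}.
\]
(See Section \ref{sec:Z} for the agreement with the variational definition of $a_\beta$ in \cite{CNP}.) This set becomes infinitely flat as $\beta\downarrow\beta_c$. We therefore normalize its width by an area preserving map, and put
\begin{align*}
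\widehat S_L&=\Big\{\Big(\frac{x}{a_\beta\sqrt L},\frac{a_\beta\,y}{\sqrt L}\Big):(x,y)\in S_L\Big\},\\
\widehat\cS_\beta&=\big\{(x,y):0\le x\le1,\ |y|\le\tfrac12a_\beta^2\gamma_{h_\beta}(x)\big\}.
\end{align*}
The set $\widehat\cS_\beta$ has width and area $1$. It tends to $\{|y|\le3x(1-x)\}$ as $\beta\downarrow\beta_c$ and to a square as $\beta\to\infty$.

\subsection{Main results}
From now on $\beta=\beta_L$ may depend on $L$. Limits are taken as $L\to\infty$ under $P_{L,\beta_L}$, and processes converge for the uniform topology. Set
\[
t_L=(\beta_L-\beta_c)L^{2/3},\qquad \kappa_L=\max\Big(0,\,1-\frac{\log L}{2\beta_L}\Big).
\]

\subsubsection{\bf Path properties in the whole collapsed phase}

\begin{atheo}[Shape Theorem]\label{A}
Let $\beta_L>\beta_c$ be any sequence.
\begin{enumerate}
\item[(i)] If $t_L\to\infty$, then $\min_\pm d_H\big(\widehat S_L,\ \widehat\cS_{\beta_L}\pm(0,\kappa_L/2)\big)\to0$ in probability.
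\item[(ii)] Otherwise, there is no deterministic sequence $b_L$ such that $N/b_L\to1$ in probability.
\end{enumerate}
In particular, $d_H(\widehat S_L,\widehat\cS_{\beta_L})\to0$ in probability if and only if
\[
(\beta_L-\beta_c)L^{2/3}\to\infty\qquad\text{and}\qquad\limsup_{L\to\infty}\frac{\beta_L}{\log L}\le\frac12.
\]
\end{atheo}

Above the second threshold, the first stretch of the large bead has the macroscopic length $(\kappa_L+o(1))\sqrt L$. This is what pushes the polymer off the horizontal axis.

For $0<h<\beta/2$, consider the walk $V$ with i.i.d.\ increments of law $e^{hk-\Ll(h)}\bP_\beta(U_1=k)$, and let
\begin{equation}\label{defR}
\tau=\max\{i\ge0:V_i\le0\},\qquad R_{\beta,h}=\sum_{i=1}^\tau(|V_i|+1).
\end{equation}
Let also $\mathcal R=\int_0^g|B_s+s|\,ds$, where $B$ is a standard Brownian motion and $g$ is the last zero of $B_s+s$.

\begin{atheo}[One bead Theorem]\label{B}\
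\begin{enumerate}
\item[(i)] We have
\[
\lim_{K\to\infty}\ \sup_{L\ge1}\ \sup_{\beta>\beta_c}P_{L,\beta}\Big(O_L>K\big(1+(\beta-\beta_c)^{-3/2}\big)\Big)=0.
\]
\item[(ii)] If $t_L\to\infty$ and $\beta_L$ is bounded, the law of $O_L$ is within $o(1)$, in total variation, of the law of the sum of two independent copies of $R_{\beta,h_\beta}$. If moreover $\beta_L\to\beta_c$, then $\sigma^{-1}(2\varsigma(\beta_L-\beta_c))^{3/2}O_L$ converges in law to the sum of two independent copies of $\mathcal R$.
\item[(iii)] For $\beta_L>\beta_c$, we have $O_L/L\to0$ in probability if and only if $t_L\to\infty$.
\end{enumerate}
\end{atheo}

\subsubsection{\bf Fluctuations and partition function}
With all functions evaluated at $h=h_\beta$, set
\begin{equation}\label{defv}
n_*=a_\beta\sqrt L,\qquad v_L^2=\frac{n_*\Lambda''}{2\Ll'\Lambda'},\qquad \psi_\beta=\sqrt{\frac{\Lambda''}{2\Ll'\Lambda'}}\,\Big(\gamma_h-\frac{2\Lambda'}{\Lambda''}\,\partial_h\gamma_h\Big).
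\end{equation}
By continuity, $h_{\beta_c}=0$ and $\psi_{\beta_c}(s)=-\sigma s(1-s)/\sqrt2$. Given parameters $(\beta,h)$, let $\xi$ be the centred Gaussian process on $[0,1]$ with independent increments and variance $\int_0^s\Ll''(h(1-2x))\,dx$. Let $\xi^c$ be an independent copy of $\xi$, conditioned on $\xi^c(1)=\int_0^1\xi^c=0$. Let $\zeta$ be a standard normal variable, independent of both.

\begin{atheo}[Fluctuations around the Wulff shape]\label{C}
If $t_L\to\infty$ and $\beta_L\to\beta_\infty\in[\beta_c,\infty)$, then, jointly in law,
\[
\frac{N-n_*}{v_L}\to\zeta,\qquad
\bigg(\frac{\cE^\pm_{\lfloor(N+1)s\rfloor}\mp\frac12n_*\gamma_{h_\beta}(s)}{\sqrt{n_*}}\bigg)_{s\in[0,1]}\to\frac{\xi\pm(\xi^c+\zeta\psi_{\beta_\infty})}2,
\]
where $\xi$ and $\xi^c$ have parameters $(\beta_\infty,h_{\beta_\infty})$. Moreover, $t_L^{3/8}\,d_H(\widehat S_L,\widehat\cS_{\beta_L})$ is tight.
\end{atheo}

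\begin{atheo}[Partition function]\label{D}
Let $w_\beta=\int_0^{h_\beta}u\,\Ll'(u)\,du$. If $t_L\to\infty$ and $\beta=\beta_L$ is bounded, then
\[
Z_{L,\beta}\sim\frac{(2w_\beta)^{1/4}\,e^{\beta+2h_\beta}}{\sqrt\pi\,\Ll'(h_\beta)}\;L^{-3/4}\,e^{\beta L-\sqrt{8w_\beta L}}.
\]
\end{atheo}

\subsubsection{\bf The critical window}
Let $b$ be a standard Brownian bridge on $[0,1]$, let $B$ be an independent Brownian motion, and put $X=(\sigma\int_0^1|b|)^{-2/3}$.

\begin{atheo}[Critical window]\label{E}
If $t_L\to t\in\R$, then
\[
Z_{L,\beta_L}\sim\frac{2\,\bE\big(\sqrt X\,e^{-\varsigma tX}\big)}{3\sigma\sqrt{2\pi}}\;L^{-2/3}\,e^{\beta_L(L+1)}.
\]
Moreover, $\big(L^{-2/3}N,\ L^{-1/3}\cE^\pm_{\lfloor(N+1)\,\cdot\,\rfloor}\big)$ converges in law to $\big(X,\ \frac\sigma2\sqrt X\,(B\pm|b|)\big)$, where the law of $(b,B)$ is reweighted by a density proportional to $\sqrt X\,e^{-\varsigma tX}$.
\end{atheo}

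\begin{remark}
Theorems \ref{C} and \ref{D} are proven for bounded $\beta_L$ only. The extended side of the window, $t_L\to-\infty$, is not treated here.
\end{remark}

\subsection{Relationship to earlier work}
The earlier shape, bead and fluctuation theorems known to us all concern a fixed $\beta$. Besides the Shape Theorem, Carmona, Nguyen and P\'etr\'elis \cite{CNP} proved that $O_L=O((\log L)^4)$ for $\beta>\beta_c$. Legrand and P\'etr\'elis \cite{LP} improved this to the tightness of $O_L$, and found the equivalent of $Z_{L,\beta}$. The case of constant $\beta$ in Theorems \ref{B}(i) and \ref{D} is thus due to them, with the prefactor written in another form.

Carmona and P\'etr\'elis \cite{CP1} obtained Gaussian fluctuations of the envelopes under a mixture of the measures $P_{L',\beta}$ with $|L'-L|\le(\log L)^6$. They point out that working under $P_{L,\beta}$ would require a local limit theorem for the walk conditioned on a large \emph{geometric} area. Proposition \ref{large} below is such a theorem. The term $\zeta\psi$ in Theorem \ref{C} does not appear in the arXiv version of their statement. It records the fluctuations of $N$, and the identity $\sum|l_i|=L-N$ makes it unavoidable when the centring is deterministic.

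At $\beta=\beta_c$, the partition function and the random limit shape were found in \cite{CP1,CP2}, through an excursion decomposition that builds on \cite{DKW}. Theorem \ref{E} extends these results to the whole window by a different method. The crossover exponent $2/3$ goes back to the study of the generating function in \cite{OPB}.

We use the random walk representation of \cite{NP}. As in \cite{CNP,CP1,LP}, we also use the linear tilt and the conditioning argument of Dobrushin and Hryniv \cite{DH}; see \cite{PW} for a related estimate on excursions. Unlike \cite{CNP,LP}, we do not sum over bead decompositions when $\beta$ is bounded. We show instead that the law of the geometric area is smooth at its natural scale. An interpolation of Landau--Kolmogorov type then turns Chernoff bounds into local bounds without losing any power of $L$, and this allows $t_L$ to diverge arbitrarily slowly. At low temperature we encode the polymer by two integer partitions, and we use the Erd\H os--Lehner theorem \cite{EL} and a variant of Fristedt's conditioning device \cite{Fr}.

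\section{Preparation: the main tools}
Section \ref{sec:rep} recalls the random walk representation and Section \ref{sec:tilt} collects standard facts on tilted walks. In Section \ref{sec:loc} we state the estimates on the geometric area. They are proven in Sections \ref{sec:reg} and \ref{sec:large}.

\subsection{Random walk representation}\label{sec:rep}
For $l\in\Omega_L$, put $n=N+1$, $V_i=(-1)^{i-1}l_i$ for $0\le i\le n$, and $U_j=V_j-V_{j-1}$. Then
\begin{equation}\label{defp}
M_i=\frac12\sum_{j=1}^i(-1)^{j-1}U_j,\qquad H(l)=L-p(l),\quad\text{where}\quad p(l)=N+\frac12\sum_{j=1}^n|U_j|.
\end{equation}
The beads are the maximal runs of constant nonzero sign of $V_1,\dots,V_N$, together with the individual zeros. Let $A_n=\sum_{i=1}^n|V_i|$ and $Y_n=\sum_{i=1}^nV_i$ be the geometric and algebraic areas. As observed in \cite{NP}, \eqref{defp} gives
\begin{equation}\label{rep}
Z_{L,\beta}=e^{\beta(L+1)}\sum_{n=2}^{L+1}z_L(n),\qquad z_L(n)=e^{-\lambda_\beta n}\,\bP_\beta(V_n=0,\,A_n=L+1-n).
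\end{equation}
Under $P_{L,\beta}$, the law of $n$ is proportional to $z_L$. Given $n$, the law of $V$ is $\bP_\beta(\,\cdot\mid V_n=0,A_n=L+1-n)$.

\subsection{Tilted laws}\label{sec:tilt}
Except in Section \ref{sec:low}, $\beta$ stays in a compact subset of $(0,\infty)$. A tilt $h$ is \emph{admissible} if $\beta/2-|h|$ is bounded below by a fixed positive number. The constants $c,C>0$, and those implicit in $\asymp$ and $O(\cdot)$, are uniform over such parameters. In particular $\Ll''\asymp\Lambda''\asymp1$ and $\Ll'(h)\asymp\Lambda'(h)\asymp h$ for admissible $h>0$. For a sequence $f=(f_j)$ of tilts, $\bQ_f$ is the law under which the $U_j$ are independent with laws $e^{f_jk-\Ll(f_j)}\bP_\beta(U_1=k)$. We use the same symbol for the expectation.

\begin{lemma}\label{llt}
Let $U_1,\dots,U_m$, $m\ge2$, be independent integer valued variables, each of which takes the values $0$ and $1$ with probabilities bounded below. For $|u|,|\theta|\le\pi$,
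\begin{equation}\label{char}
\big|\bE\,e^{\mathrm i\sum_j(u+j\theta)U_j}\big|\le\exp\big(-cm\,[u^2+\min(1,m^2\theta^2)]\big).
\end{equation}
Hence the atoms of $\sum U_j$ are at most $Cm^{-1/2}$, and those of $(\sum U_j,\sum jU_j)$ are at most $Cm^{-2}$. If, along a triangular array, the centred pair $(m^{-1/2}\sum U_j,m^{-3/2}\sum jU_j)$ or its first coordinate converges in law, then the corresponding uniform local limit theorem holds.
\end{lemma}
\begin{proof}
The left side of \eqref{char} is at most $e^{-c\Sigma}$, with $\Sigma=\sum_j(1-\cos(u+j\theta))$. We have
\[
\Sigma\ge m-\Big|\frac{\sin(m\theta/2)}{\sin(\theta/2)}\Big|\ge cm\min(1,m^2\theta^2).
\]
If $m|\theta|>|u|/2$, this gives $\Sigma\ge cmu^2$. Otherwise each term of $\Sigma$ is at least $cu^2$. The other claims follow by Fourier inversion and dominated convergence, the region $m|\theta|>1$ being exponentially negligible.
\end{proof}

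The relative entropy of two admissibly tilted increments is at most $C$ times the squared difference of the tilts. By Pinsker's inequality, the laws of $(U_j)_{j\le m}$ under $\bQ_f$ and $\bQ_{f'}$ therefore satisfy
\begin{equation}\label{pinsker}
d_{TV}^2\le C\sum_{j\le m}(f_j-f_j')^2.
\end{equation}

\begin{lemma}\label{lemR}
The variables $h^3R_{\beta,h}$, for admissible $h>0$, form a tight family. If $h'/h\to1$, the total variation distance between the laws of $R_{\beta,h}$ and $R_{\beta,h'}$ tends to $0$. If $\beta\to\beta_c$ and $h\to0$, then $\sigma^2h^3R_{\beta,h}\to\mathcal R$ in law.
\end{lemma}
\begin{proof}
In \eqref{defR}, $e^{-hV_i}$ is a supermartingale with mean $e^{-i\Ll(h)}$. Hence $\tau\le Kh^{-2}$ outside an event of probability $e^{-cK}$. The first claim follows because $\sum_{i\le Kh^{-2}}(|V_i|+1)$ has mean at most $C_Kh^{-3}$. The second follows from \eqref{pinsker} with $m=\lfloor Kh^{-2}\rfloor$. For the third, $hV_{\lfloor s/(\sigma h)^2\rfloor}$ converges to $B_s+s$. The last time spent in $(-\infty,0]$ converges jointly with it, because $B_s+s$ almost surely takes negative values just before its last zero.
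\end{proof}

\subsection{Local estimates for the geometric area}\label{sec:loc}
We write $\bP_{\beta,x}$ for the law of the walk started at $x$.

\begin{proposition}[Smoothness]\label{smooth}
For $n\ge1$, $x,y\in\Z$ and $|\theta|\le\pi$,
\[
\big|\bE_{\beta,x}\big(e^{\mathrm i\theta A_n};V_n=y\big)\big|\le Cn^{-1/2}e^{-cn|\theta|^{2/3}}.
\]
In particular, $\bP_{\beta,x}(V_n=y,A_n=a)\le Cn^{-2}$ for all $a$.
\end{proposition}

\begin{proposition}[From tail bounds to local bounds]\label{tail}
For every $\eta\in(0,1)$ there is $C_\eta$ such that, for all $n$, all $a$ and all events $\cB$ determined by $(V_i)_{i\le2n/3}$,
\[
\bP_\beta(\cB,V_n=0,A_n=a)\le\frac{C_\eta}{n^2}\Big[\sqrt n\,\bP_\beta(\cB,V_n=0,A_n\ge a)\Big]^{1-\eta}.
\]
The same holds with $A_n\le a$ on the right side.
\end{proposition}

\begin{proposition}[A priori bound]\label{apriori}
For $2\le n\le L+1$,
\[
z_L(n)\le\frac C{n^2}\exp\Big(-\lambda_\beta n-c\,\frac{n^3}{L^2}-c\min\Big(\frac{L^2}{n^3},\frac Ln\Big)\Big).
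\]
\end{proposition}

\begin{proposition}[Large geometric area]\label{large}
Consider a sequence of parameters such that $n\to\infty$, $\beta\to\beta_\infty\in(0,\infty)$, $0<h\to h_\infty\in[0,\beta_\infty/2)$ and $nh^2\to\infty$. Let $a=\frac12n^2\Lambda'(h)+O(n)$ be an integer.
\begin{enumerate}
\item[(i)] We have
\[
\bP_\beta(V_n=0,A_n=a)\sim\frac{2}{\pi n^2}\sqrt{\frac{h}{\Ll'(h)\Lambda''(h)}}\;e^{n\Lambda(h)-2ha/n}.
\]
\item[(ii)] Given $\{V_n=0,A_n=a\}$, the process $n^{-1/2}\big(|V_{\lfloor ns\rfloor}|-n\gamma_h(s),\,2M_{\lfloor ns\rfloor}\big)_{s\in[0,1]}$ converges in law to $(\xi^c,\xi)$, with parameters $(\beta_\infty,h_\infty)$.
\item[(iii)] Under the same conditioning, the law of the number of monomers outside the largest bead is within $o(1)$, in total variation, of the law of the sum of two independent copies of $R_{\beta,h}$.
\end{enumerate}
\end{proposition}

All the limit statements of the paper hold along subsequences of lengths, with the same proofs. We use this freely to assume that $\beta_L$ converges in $[\beta_c,\infty]$.

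\section{The critical window}
We prove Theorem \ref{E} subject to Propositions \ref{smooth} and \ref{apriori}. We then deduce the negative parts of Theorems \ref{A} and \ref{B}.

\subsection{Proof of Theorem \ref{E} (Critical window)}
Let $W_n=(\sigma\sqrt n)^{-1}(V_{\lfloor n\cdot\rfloor},2M_{\lfloor n\cdot\rfloor})$, and let $n\to\infty$ and $\beta\to\beta_c$. The covariance of $V_i$ and $M_i$ is bounded, so under $\bP_\beta$ the process $W_n$ converges to two independent Brownian motions. By the local limit theorem, its law given $V_n=0$ converges to that of $(b,B)$ on each interval $[0,1-\gep]$. The time reversal $V_i\mapsto V_{n-i}$ preserves the conditioned law and $A_n$, and it reverses the increments of $M$ up to a global sign. The convergence therefore holds on $[0,1]$.

Let $F$ be a bounded continuous functional of paths restricted to $[0,1-\gep]$. For $u\in\R$,
\[
\sigma\sqrt{2\pi n}\;\bE_\beta\big(F(W_n)e^{\mathrm iuA_n/(\sigma n^{3/2})};V_n=0\big)\to\bE\big(F(b,B)e^{\mathrm iu\int_0^1|b|}\big).
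\]
Apply Proposition \ref{smooth} to the last $\lfloor\gep n\rfloor$ steps. For $|u|\le\pi\sigma n^{3/2}$, it bounds the left side by $C\exp(-c|u|^{2/3})$, with constants depending on $F$ and $\gep$. Thus the measure $\bE(F(b,B);\int_0^1|b|\in\cdot\,)$ has a continuous density $f_F$. Fourier inversion gives, uniformly in $a$,
\[
\sigma^2\sqrt{2\pi}\,n^2\,\bE_\beta\big(F(W_n);V_n=0,A_n=a\big)=f_F\big(a/(\sigma n^{3/2})\big)+o(1).
\]

Write $n=xL^{2/3}$. Since $\lambda_\beta L^{2/3}\to\varsigma t$, Proposition \ref{apriori} gives
\[
L^{4/3}z_L(n)\le Cx^{-2}\exp\big(Cx-cx^3-c\min(x^{-3},x^{-1})\big).
\]
We may therefore pass to the limit in the Riemann sum \eqref{rep}. For bounded continuous $\phi$,
\begin{align*}
\frac{L^{2/3}Z_{L,\beta}}{e^{\beta(L+1)}}\,E_{L,\beta}\big(\phi(nL^{-2/3})F(W_n)\big)
&\to\frac1{\sigma^2\sqrt{2\pi}}\int_0^\infty\phi(x)e^{-\varsigma tx}f_F(\sigma^{-1}x^{-3/2})\,\frac{dx}{x^2}\\
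&=\frac2{3\sigma\sqrt{2\pi}}\,\bE\big(\phi(X)F(b,B)\sqrt X\,e^{-\varsigma tX}\big).
\end{align*}
This gives the equivalent of $Z_{L,\beta}$ and identifies the limit of $(nL^{-2/3},W_n)$.

It remains to check the tightness of $W_n$. If $\cB$ depends on the first $2n/3$ steps, Proposition \ref{smooth} gives $\bP_\beta(\cB,V_n=0,A_n=a)\le Cn^{-2}\bP_\beta(\cB)$. Summing over $n\asymp L^{2/3}$ controls the modulus of continuity on $[0,2/3]$ under $P_{L,\beta}$. Time reversal controls it on $[1/3,1]$. \qed

\subsection{Necessity of the condition $t_L\to\infty$}\label{sec:nec}
Suppose that $\beta_L>\beta_c$ and $t_L\not\to\infty$. Along a subsequence, $t_L\to t\in[0,\infty)$. There $NL^{-2/3}$ has a limit law with a density, which proves Theorem \ref{A}(ii).

With positive probability under the limit law, the positive and negative parts of $b$ each carry more than a third of $\int_0^1|b|$. Since $W_n$ converges and a bead has only one sign, $P_{L,\beta}(O_L\ge L/4)$ stays bounded below along the subsequence. This is the ``only if'' part of Theorem \ref{B}(iii).

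\section{Geometry of the collapsed phase at bounded $\beta$}
In this section $t_L\to\infty$ and $\beta=\beta_L\to\beta_\infty<\infty$. We prove Theorems \ref{D}, \ref{C} and \ref{B}(ii), subject to Propositions \ref{apriori} and \ref{large}. We have $\lambda_\beta\asymp h_\beta^2\asymp\beta-\beta_c$ and $n_*\asymp(L/h_\beta)^{1/2}=o(L^{2/3})$. Consequently
\begin{equation}\label{scales}
\rho_*:=n_*h_\beta^2\asymp\lambda_\beta n_*\asymp\frac{L^2}{n_*^3}\asymp t_L^{3/4}\to\infty,\qquad\frac L{n_*}\ge c\rho_*,\qquad v_L\asymp\frac{n_*}{\sqrt{\rho_*}}\to\infty.
\end{equation}

\subsection{Proof of Theorem \ref{D} (Partition function)}\label{sec:Z}
The function $\Lambda'=(\Ll-\Lambda)/h$ increases from $0$ to $\infty$ on $(0,\beta/2)$. For real $n>0$, define $h=h(n)$ by $\Lambda'(h)=2L/n^2$, and let
\[
\Phi(n)=\lambda_\beta n+2hL/n-n\Lambda(h).
\]
Differentiation gives
\begin{equation}\label{deriv}
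h'(n)=-\frac{2\Lambda'(h)}{n\Lambda''(h)},\qquad\Phi'(n)=\lambda_\beta-\Ll(h),\qquad\Phi''(n)=\frac{2\Ll'(h)\Lambda'(h)}{n\Lambda''(h)}.
\end{equation}
So $\Phi$ is convex and is minimal at $n_*$, where $h(n_*)=h_\beta$ and $\Phi''(n_*)=v_L^{-2}$. The function maximized in \cite{CNP} to define $a_\beta$ is $a\mapsto-\Phi(a\sqrt L)/\sqrt L$, and the tilt $\tilde h_0$ there is our $2h$. Since $w_\beta=h_\beta^2\Lambda'(h_\beta)$,
\begin{equation}\label{values}
n_*=h_\beta\sqrt{2L/w_\beta},\qquad\Phi(n_*)=4h_\beta L/n_*=\sqrt{8w_\beta L}\le C\rho_*.
\end{equation}

Fix $K>1$. For $n\in[n_*/K,Kn_*]$, the tilt $h(n)$ is admissible and $h(n)\asymp h_\beta$, with constants depending on $K$. Proposition \ref{large} applies with $a=L+1-n$ along every sequence of such $n$. Hence, uniformly in this range,
\begin{equation}\label{zn}
z_L(n)\sim\frac{2e^{2h}}{\pi n^2}\sqrt{\frac h{\Ll'(h)\Lambda''(h)}}\;e^{-\Phi(n)}.
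\end{equation}
In this range the prefactor is of order $n_*^{-2}$ and $\Phi''\asymp v_L^{-2}$. If $n/n_*\to1$, then $h(n)/h_\beta\to1$ by \eqref{deriv}, so the prefactor and $\Phi''$ are equivalent to their values at $n_*$. By dominated convergence in the variable $(n-n_*)/v_L$,
\begin{equation}\label{laplace}
\sum_{n_*/K\le n\le Kn_*}z_L(n)\sim\sqrt{2\pi}\,v_L\,\frac{2e^{2h_\beta}}{\pi n_*^2}\sqrt{\frac{h_\beta}{\Ll'(h_\beta)\Lambda''(h_\beta)}}\;e^{-\Phi(n_*)}.
\end{equation}
The right side is at least $n_*^{-1}e^{-C\rho_*}$, with $C$ independent of $K$.

By Proposition \ref{apriori} and \eqref{scales}, $z_L(n)\le Cn^{-2}\exp(-c\rho_*\max(n/n_*,n_*/n))$ for every $n$. The terms omitted from \eqref{laplace} thus add up to at most $Cn_*^{-1}e^{-cK\rho_*}$, which is negligible for $K$ large. Inserting \eqref{defv} and \eqref{values} in \eqref{laplace}, and using \eqref{rep}, proves the theorem. \qed

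\subsection{Proof of Theorem \ref{C} (Fluctuations) and of Theorem \ref{B}(ii)}
The argument above also shows that $(n-n_*)/v_L\to\zeta$ in law. Take a deterministic sequence $n=n_*+(x+o(1))v_L$. By \eqref{deriv}, the derivative of $n\mapsto n\gamma_{h(n)}(s)$ is
\[
h\Big(\frac{\gamma_h(s)}h-\frac{2\Lambda'(h)}{h\Lambda''(h)}\,\partial_h\gamma_h(s)\Big).
\]
The bracket is jointly continuous in $(\beta,h,s)$, including at $h=0$. Since $h(n)/h_\beta\to1$ and $h_\beta v_L\asymp\sqrt{n_*}$, we get
\[
n_*^{-1/2}\big(n\gamma_{h(n)}-n_*\gamma_{h_\beta}\big)\to x\,\psi_{\beta_\infty}\quad\text{uniformly on }[0,1].
\]
By Proposition \ref{large}(ii), conditionally on $N+1=n$, the rescaled envelopes converge to $\frac12(\xi\pm(\xi^c+x\psi_{\beta_\infty}))$. This holds for every such sequence, so the joint convergence follows.

In the coordinates of $\widehat S_L$, the horizontal error is of order $v_L/n_*$ and the vertical error is of order $a_\beta\sqrt{n_*/L}$. Both are of order $\rho_*^{-1/2}\asymp t_L^{-3/8}$. The functions $a_\beta^2\gamma_{h_\beta}$ are uniformly Lipschitz, so $t_L^{3/8}d_H(\widehat S_L,\widehat\cS_\beta)$ is tight.

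Finally, $h(n)/h_\beta\to1$ in probability, and $h_\beta^2\sim2\varsigma(\beta-\beta_c)/\sigma^2$ as $\beta\downarrow\beta_c$. Theorem \ref{B}(ii) therefore follows from Proposition \ref{large}(iii) and Lemma \ref{lemR}. \qed

\section{Geometry of the collapsed phase at low temperature}\label{sec:low}
In Sections \ref{sec:sq}--\ref{sec:pos} we assume that $\beta=\beta_L\to\infty$, at any speed, and constants do not depend on $\beta$. We show that the polymer fills a square, that it has essentially one bead, and then we locate the square. The proofs of Theorems \ref{A} and \ref{B} are completed in Section \ref{sec:end}.

\subsection{The polymer fills a square}\label{sec:sq}
As $\beta\to\infty$, we have $h_\beta=\beta/2+o(1)$ and $\Ll(h_\beta)=\beta+o(1)$, while $\Ll(h_\beta(1-2s))\to0$ locally uniformly in $s\in(0,1)$. Thus $\gamma_{h_\beta}\le1+o(1)$, and $\gamma_{h_\beta}\to1$ locally uniformly on $(0,1)$. It follows that
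\begin{equation}\label{square}
a_\beta\to1,\qquad\widehat\cS_\beta\to[0,1]\times[-\tfrac12,\tfrac12].
\end{equation}

By \eqref{defp}, $P_{L,\beta}(l)$ is proportional to $e^{-\beta p(l)}$. Writing the $U_j$ in unary, with separators, shows that at most $3^{2q+1}$ configurations, of any length, have $p=q$. Let $k=\lceil\sqrt L\rceil$. The configuration with $N=\lceil L/k\rceil$ and $V_1=\dots=V_{N-1}=k-1\ge V_N\ge0$ has $p\le2\sqrt L+1$. Hence, for each $\eta>0$,
\begin{equation}\label{energy}
P_{L,\beta}\big(p\ge(2+\eta)\sqrt L\big)\le\sum_{q\ge(2+\eta)\sqrt L}3^{2q+1}e^{-\beta(q-2\sqrt L-1)}\to0.
\end{equation}

Let $y_i=l_1+\dots+l_i$, with $y_{-1}=y_0=0$, and let $y^*=\max_iy_i-\min_iy_i$. The even and odd subsequences of $(y_i)_{i=-1}^{N+1}$ have the same endpoints, and $|y_j-y_{j-2}|=|U_j|$. Therefore $N+y^*\le p$. We also have $L\le N(y^*+1)$. By \eqref{energy}, both $N/\sqrt L$ and $y^*/\sqrt L$ tend to $1$ in probability. The path then fills all but $o(L)$ sites of its bounding box. So $S_L$ is within Hausdorff distance $o(\sqrt L)$ of a vertical translate of $[0,\sqrt L]^2$.

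\subsection{Small beads}
\begin{lemma}\label{sixteen}
If $\beta_L\to\infty$, then $P_{L,\beta}(O_L\ge16)\to0$.
\end{lemma}
\begin{proof}
The function $p$ is additive over beads. Consider a bead of length $L'$, with $N'$ stretches of maximal length $y'$. Then $L'\le N'(y'+1)$, and its contribution to $p$ is at least $N'+y'\ge2\sqrt{L'}-1$. The function $(2\sqrt x-1)/x$ decreases on $[1,\infty)$. So \eqref{energy} implies that, with probability tending to $1$, we have $O_L\le L/64$ and the largest bead has $N'\ge\sqrt L/2$ stretches.

Take such a configuration with $O_L=x\ge16$, and let $q\ge\sqrt x$ be the contribution of the other beads to $p$. Delete these beads. Lengthen every stretch of the largest bead by $\lfloor x/N'\rfloor$, and the first $x\bmod N'$ of them by one more unit. The result is in $\Omega_L$. The lengthening increases $p$ by at most $x/N'+1\le\sqrt x/2\le q/2$, so in total $p$ has decreased by at least $q/2$.

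The original configuration is determined by its image and by the two deleted end pieces, for which there are at most $C^q$ choices. These configurations thus have total probability at most $\sum_{q\ge4}C^qe^{-\beta q/2}$, which tends to $0$.
\end{proof}

\subsection{Position of the square}\label{sec:pos}
On $\{O_L<16\}$, we condition on the two end pieces, and on the sign and the extension of the largest bead. What remains is the model of the next lemma.

\begin{lemma}\label{offset}
Let $\beta\to\infty$, $N\sim\sqrt L$ and $a\sim L$. Under $\bP_\beta$ conditioned on $V_1,\dots,V_N>0$, $V_{N+1}=0$ and $A_N=a$,
\[
\max_{1\le i\le N}\big|M_i/\sqrt L-\kappa_L/2\big|\to0\quad\text{in probability}.
\]
\end{lemma}
\begin{proof}
Write $U_{j+1}=G_j-G'_{N-j}$ for $0\le j\le N$, where the $G_j,G'_j$ are independent geometric variables on $\{0,1,\dots\}$ with ratio $e^{-\beta/2}$. On $\{V_{N+1}=0\}$ we have $\sum G_j=\sum G_j'=:m$. For $1\le i\le N$, let $\pi_i=\sum_{j\ge i}G_j$ and $\pi'_i=\sum_{j\ge i}G'_j$. These are partitions with at most $N$ parts, of sizes $|\pi|=\sum jG_j$ and $|\pi'|=\sum jG'_j$. The conditioned law of $(m,\pi,\pi')$ is proportional to $e^{-\beta m}$ on the set of triples such that
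\begin{equation}\label{triple}
Nm=a+|\pi|+|\pi'|,\qquad V_i=m-\pi_i-\pi'_{N+1-i}>0\quad(1\le i\le N).
\end{equation}
Indeed, these conditions imply that $G_0=m-\pi_1$ and $G_0'=m-\pi_1'$ are positive. For $1\le i\le N$,
\[
2M_i=m-\pi_1+\sum_{j=1}^{i-1}(-1)^jG_j-\sum_{j=0}^{i-1}(-1)^jG'_{N-j}.
\]
It is therefore enough to prove that, up to errors $o(\sqrt L)$ in probability,
\begin{equation}\label{goal}
m=\sqrt L,\qquad\pi_1=(1-\kappa_L)\sqrt L,\qquad\max_i\Big|\sum_{j=1}^i(-1)^jG_j\Big|+\max_i\Big|\sum_{j=1}^i(-1)^jG'_j\Big|=0.
\end{equation}

\emph{Case 1: $\beta>(\log L)^2$.} Here $\kappa_L\to1$. The value $m_0=\lceil a/N\rceil$ is allowed in \eqref{triple}: take $\pi'$ empty and $\pi$ made of $Nm_0-a$ ones. There are at most $e^{C\sqrt k}$ pairs of partitions of total size $k$. So $m=m_0+x$ has probability at most $\exp(-\beta x+C\sqrt{N(x+1)})$. With probability tending to $1$, it follows that $m-m_0\le N/(\log L)^3$, and then $|\pi|+|\pi'|\le2N^2/(\log L)^3$.

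Given $m$, the pair $(\pi,\pi')$ is uniform among the allowed pairs of the prescribed total size. By \cite{EL}, the number of parts and the largest part of a uniform partition of $k$ are at most $\sqrt k\log k$, with probability tending to $1$ as $k\to\infty$. For a uniform \emph{unconstrained} pair of the prescribed total size, these quantities are thus $O(N/\sqrt{\log L})$ with probability tending to $1$. On that event the constraints are satisfied. Hence $\pi_1+\pi'_1=o(\sqrt L)$ in probability under the constrained law too, and \eqref{goal} follows.

\emph{Case 2: $\beta\le(\log L)^2$.} For $\gep\in[0,1]$, put
\[
\omega=\frac N{\beta-2\gep},\qquad x_j=\gep+\frac j\omega,\qquad\mu(\gep)=\sum_{j=1}^N\frac1{e^{x_j}-1}.
\]
Uniformly in $\gep$, we have $\omega\sim\sqrt L/\beta=o(\sqrt L)$. Moreover $\mu(1)=O(\omega)$, and
\[
\mu(0)=\omega(\log\omega+O(1))\sim\sqrt L\,\frac{\log L}{2\beta}.
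\]
Let $K$ be a large constant. Choose the smallest $\gep\in[0,1]$ such that $\mu:=\mu(\gep)\le a/N-4K\omega$. Equality holds if $\gep>0$. In all cases,
\begin{equation}\label{mu}
\mu=\min(\mu(0),\sqrt L)+o(\sqrt L)=(1-\kappa_L+o(1))\sqrt L.
\end{equation}

Let $\bQ$ be the law under which $G_j,G_j'$, $1\le j\le N$, are independent geometric variables with ratio $e^{-x_j}$. Define $m$ by the first equation of \eqref{triple}, and let $\cC$ be the event that $m$ is an integer. Since $\sum x_jG_j=\gep\pi_1+|\pi|/\omega$, the conditioned law has a density with respect to $\bQ$ proportional to
\[
\Psi=e^{-\gep(2m-\pi_1-\pi_1')}\,\ind_{\cC}\,\ind_{\{V_1,\dots,V_N>0\}}\le\ind_\cC.
\]

We first deal with $\cC$. Let $W=\{j:\omega<j\le2\omega\}$ and $G_W=\sum_{j\in W}G_j$. On $W$ we have $x_j\in[1,3]$. By \eqref{char}, the nontrivial Fourier coefficients of $\sum_{j\in W}jG_j$ modulo $N$ are at most $e^{-c\omega^3/N^2}=o(1/N)$. Therefore, uniformly in the conditioning,
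\begin{equation}\label{reservoir}
\bQ\big(\cC\mid(G_j)_{j\notin W},G'\big)=\frac{1+o(1)}N.
\end{equation}
Markov's inequality also gives $\bQ(G_W\ge u)\le e^{C\omega-u/2}$.

Next we bound $\bQ(\Psi)$ from below. Let $\cG$ be the event
\[
|\pi_1-\mu|,\ |\pi_1'-\mu|\le2K\omega,\qquad\pi_{\lceil N/2\rceil},\ \pi'_{\lceil N/2\rceil}\le K\omega,\qquad|\pi|+|\pi'|\le N\omega.
\]
A geometric variable with ratio $e^{-x}$ has variance at most $x^{-2}$, so $\pi_1$ has variance at most $2\omega^2$. The means of $G_W$ and $\pi_{\lceil N/2\rceil}$ are $O(\omega)$, and that of $|\pi|$ is $O(\omega^2)=o(N\omega)$. Replace $G_j$ by $0$ for $j\in W$. For $K$ large, with probability at least $1/2$, the modified pair satisfies the inequalities of $\cG$ with their right sides halved. If in addition $G_W\le K\omega$, which fails with probability $o(1/N)$, then $\cG$ holds. By \eqref{reservoir}, $\bQ(\cG\cap\cC)\ge1/(4N)$ for large $L$.

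On $\cG$ we have $\pi_i+\pi'_{N+1-i}\le\mu+3K\omega<a/N\le m$ for all $i$. If $\gep>0$, we also have $2m-\pi_1-\pi'_1\le(12K+2)\omega$. With $K$ now fixed, we obtain
\begin{equation}\label{Psi}
\bQ(\Psi)\ge e^{-C\gep\omega}/(4N).
\end{equation}

Fix $\eta>0$. Let $\cB$ be the event that some partial sum $\sum_{j=1}^ie_j(G_j-\bQ(G_j))$, with $e_j\equiv1$ or $e_j=(-1)^j$, or its analogue for $G'$, exceeds $\eta\sqrt L$ in modulus. Define $\cB_0$ in the same way, with threshold $\eta\sqrt L/2$ and without the terms of $G$ indexed by $W$. For large $L$, we have $\cB\subset\cB_0\cup\{G_W\ge\eta\sqrt L/4\}$. The bound on the variance gives
\[
\log\bQ\big(e^{\pm x_1(G_j-\bQ(G_j))/2}\big)\le\frac{x_1^2}{2x_j^2},\qquad\sum_j\frac{x_1^2}{2x_j^2}\le x_1\omega=1+\gep\omega.
\]
By Doob's inequality,
\[
\bQ(\cB_0)\le8\exp\Big(-(1+\gep\omega)\Big(\frac{\eta\sqrt L}{4\omega}-1\Big)\Big).
\]
By \eqref{reservoir} and \eqref{Psi}, the conditioned probability of $\cB$ is at most
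\[
\frac{\bQ(\cB\cap\cC)}{\bQ(\Psi)}\le Ce^{C\gep\omega}\Big(\bQ(\cB_0)+Ne^{C\omega-\eta\sqrt L/8}\Big).
\]
This tends to $0$, because $\sqrt L/\omega\to\infty$.

Outside $\cB$ we have $|\pi_1-\mu|\le\eta\sqrt L$ and $0\le m-a/N\le4\eta\sqrt L+o(\omega)$. The means $\bQ(G_j)$ decrease in $j$, so their alternating sums are at most $\bQ(G_1)\le\omega$ in modulus. Together with \eqref{mu}, this proves \eqref{goal}.
\end{proof}

\subsection{Proofs of Theorem \ref{A} (Shape Theorem) and Theorem \ref{B} (One bead Theorem)}\label{sec:end}
Suppose that $t_L\to\infty$. If $\beta_L$ has a finite limit, then $\kappa_L=0$ for large $L$, and Theorem \ref{A}(i) follows from Theorem \ref{C}. If $\beta_L\to\infty$, the longest stretch of the largest bead has length $(1+o(1))\sqrt L$. The height of its midpoint is then within $o(\sqrt L)$ of that of the centre of the square found in Section \ref{sec:sq}. By Lemmas \ref{sixteen} and \ref{offset}, this height is $(\pm\kappa_L/2+o(1))\sqrt L$. With \eqref{square}, this proves Theorem \ref{A}(i).

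Theorem \ref{A}(ii) was proven in Section \ref{sec:nec}. For the last assertion of Theorem \ref{A}, note that $d_H(\widehat S_L,\widehat\cS_\beta)\to0$ forces $N/(a_\beta\sqrt L)\to1$, and hence $t_L\to\infty$. When $t_L\to\infty$, part (i) shows that this convergence is equivalent to $\kappa_L\to0$, that is, to $\limsup\beta_L/\log L\le1/2$.

If Theorem \ref{B}(i) failed, there would be a sequence $(K,L,\beta)$ with $K\to\infty$ along which the probability stays bounded below. Since $O_L\le L$, this forces $L\to\infty$ and $t_L\to\infty$. A subsequence with $\beta\to\infty$ contradicts Lemma \ref{sixteen}. A subsequence with bounded $\beta$ contradicts Theorem \ref{B}(ii) and Lemma \ref{lemR}. Finally, part (i) implies the ``if'' part of (iii), because $(\beta-\beta_c)^{-3/2}=Lt_L^{-3/2}$. \qed

\section{Regularity of the geometric area}\label{sec:reg}
This section contains the proofs of Propositions \ref{smooth}, \ref{tail} and \ref{apriori}. They rely only on Lemma \ref{llt}.

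\subsection{Proof of Proposition \ref{smooth} (Smoothness)}
We may assume that $\theta\ne0$. Let $T(x,y)=\bP_\beta(U_1=y-x)e^{\mathrm i\theta|y|}$, and write $\|T\|=\sup_x\sum_y|T(x,y)|$. Let $m=\lceil K|\theta|^{-2/3}\rceil$, with $K$ large, so that $\min(m,m^3\theta^2)\ge K/3$. Fourier inversion in the variable $u$ of \eqref{char} gives
\[
\sup_{x,y}\big|\bE_{\beta,x}(e^{\pm\mathrm i\theta Y_m};V_m=y)\big|\le Cm^{-1/2}e^{-cK}.
\]
Let $r\ge1$ and $|x|\ge r\sqrt m$. By Kolmogorov's inequality, the walk stays within $r\sqrt m$ of $x$ up to time $m$, outside an event of probability $Cr^{-2}$. When it does, $A_m=\operatorname{sign}(x)Y_m$. Hence
\[
\sum_y|T^m(x,y)|\le Cr^{-2}+Cre^{-cK}\le\tfrac12,
\]
provided that we first fix $r$, and then $K$, large enough.

For arbitrary $x$, we have $\bP_{\beta,x}(|V_m|\ge r\sqrt m)\ge\bP_\beta(V_m\ge r\sqrt m)\ge c_r>0$, uniformly in $m$. This follows from the central limit theorem for large $m$, and from the full support of the increments for bounded $m$. Therefore $\|T^{2m}\|\le1-c_r/2$, and
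\[
|T^n(x,y)|\le\|T^{\lfloor n/2\rfloor}\|\,\sup_z\bP_{\beta,z}(V_{\lceil n/2\rceil}=y)\le Cn^{-1/2}(1-c_r/2)^{\lfloor n/(4m)\rfloor}.
\]
This is the first bound. The second follows by integrating over $\theta$. \qed

\subsection{Proof of Proposition \ref{tail} (From tail bounds to local bounds)}
Let $q(a)=\bP_\beta(\cB,V_n=0,A_n=a)$ and $\bar q=\sum_{a'\ge a}q(a')$. We may assume that $\bar q>0$. By the Markov property at time $\lfloor2n/3\rfloor$ and Proposition \ref{smooth}, the Fourier transform of $q$ is bounded by $Cn^{-1/2}e^{-cn|\theta|^{2/3}}$. For integers $k,s\ge1$, it follows that
\[
\Big|\sum_{j=0}^k(-1)^j\binom kjq(a+js)\Big|\le\frac C{\sqrt n}\int_\R|s\theta|^ke^{-cn|\theta|^{2/3}}\,d\theta\le\frac{C_k}{n^2}\Big(\frac s{n^{3/2}}\Big)^k.
\]
Isolate the term $j=0$ and average over $1\le s\le\lfloor x\rfloor$. For real $x\ge1$, this gives
\[
q(a)\le\frac{2^{k+1}\bar q}x+\frac{C_k}{n^2}\Big(\frac x{n^{3/2}}\Big)^k.
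\]
The inequality also holds for $0<x<1$, because $q(a)\le\bar q$. The choice $x=n^{3/2}(\sqrt n\,\bar q)^{1/(k+1)}$ yields $q(a)\le C_kn^{-2}(\sqrt n\,\bar q)^{k/(k+1)}$. Since $\sqrt n\,\bar q\le C$, it suffices to take $k\ge1/\eta$. For the lower tail, replace $s$ by $-s$. \qed

\subsection{Proof of Proposition \ref{apriori} (A priori bound)}
By convexity, $e^{uA_n/n}\le\frac1n\sum_i(e^{uV_i}+e^{-uV_i})$. Tilt the first $i$ increments and apply Lemma \ref{llt}. For $0\le u\le\beta/4$, we get $\bE_\beta(e^{uA_n/n};V_n=0)\le Cn^{-1/2}e^{Cnu^2}$. Markov's inequality, with $u$ a small multiple of $\min(1,a/n^2)$, gives
\begin{equation}\label{up}
\sqrt n\,\bP_\beta(V_n=0,A_n\ge a)\le Ce^{-c\min(a^2/n^3,\,a/n)}.
\end{equation}

For the lower tail, let $y=2L/n\ge1$, $m=\lceil Ky^2\rceil$ and $J=\lfloor n/(2m)\rfloor$. Call a block of $m$ steps light if its geometric area is at most $4ym$. A light block spends at least $m/2$ steps in $[-8y,8y]$. From any starting point, the expected number of such steps is at most $Cy\sqrt m$. For $K$ large, a block is therefore light with conditional probability at most $1/16$.

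If $J\ge1$ and $A_n\le L$, at most $n/(8m)\le J/2$ of the first $J$ blocks are not light. This has probability at most $2^J16^{-J/2}=2^{-J}$. Applying Lemma \ref{llt} to the remaining steps, we get
\begin{equation}\label{down}
\sqrt n\,\bP_\beta(V_n=0,A_n\le L)\le C2^{-J}\le Ce^{-cn^3/L^2}.
\end{equation}

Apply Proposition \ref{tail} with $\eta=1/2$ and $a=L+1-n$ to \eqref{up} and to \eqref{down}, and take the geometric mean of the two bounds. If $n\le L/2$, then $a\ge L/2$. If $n>L/2$, the minimum in the statement is bounded. The claim follows in both cases. \qed

\section{Limit theorems for a large geometric area}\label{sec:large}
We prove Proposition \ref{large} in three steps. Section \ref{sec:sign} rules out sign changes away from the ends of the bridge. Section \ref{sec:ends} shows that the ends do not affect the exponential weight. Section \ref{sec:gauss} concludes with the local limit theorem.

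Set $\rho=nh^2\to\infty$, $\delta=2h/n$, $k=\lfloor n/10\rfloor$, and
\[
g_j=\delta\big(\tfrac{n+1}2-j\big)\quad(1\le j\le n),\qquad\bQ=\bQ_g,\qquad I=\delta a-n\Lambda(h).
\]
On $\{V_n=0\}$ we have $\sum g_jU_j=\delta Y_n$. The midpoint rule gives
\begin{equation}\label{mid}
\sum_j\Ll(g_j)=n\Lambda(h)+O(1/n),\qquad\bQ(V_i)=n\gamma_h(i/n)+O(1/n).
\end{equation}
In particular $\bQ(Y_n)=a+O(n)$. Note also that $|I|\le C\rho$.

\subsection{No sign change in the bulk}\label{sec:sign}
\begin{lemma}\label{drift}
There is $\eta_0>0$ such that, for large $n$ and $\max_j|f_j-g_j|\le\eta_0h$,
\[
\bQ_f\big(V_i\le0\text{ for some }k\le i\le2n/3\big)\le e^{-c\rho}.
\]
\end{lemma}
\begin{proof}
Since $\Ll''\ge c$, we have $\gamma_h(s)\ge chs(1-s)$. For $\eta_0$ small, \eqref{mid} then gives $\bQ_f(V_i)\ge chn$ for these $i$. Doob's inequality for $\exp(-\nu h(V_i-\bQ_f(V_i)))$ bounds the probability by $\exp(-c\nu\rho+C\nu^2\rho)$. Take $\nu>0$ small.
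\end{proof}

\begin{lemma}\label{sign}
Let $\cB=\{V_iV_{i+1}\le0\text{ for some }k\le i\le n/2\}$. Then
\[
\bP_\beta(\cB,V_n=0,A_n=a)\le Cn^{-2}e^{-I-c\rho}.
\]
\end{lemma}
\begin{proof}
We will show that
\begin{equation}\label{expmom}
\bE_\beta\big(e^{\delta A_n};\cB,V_n=0\big)\le Cn^{-1/2}e^{n\Lambda(h)-c\rho}.
\end{equation}
Markov's inequality then gives $\sqrt n\,\bP_\beta(\cB,V_n=0,A_n\ge a)\le Ce^{-I-c\rho}$. Since $|I|\le C\rho$, the lemma follows from Proposition \ref{tail} with $\eta$ small.

Let $J$ be a large fixed integer and $m=\lceil n/J\rceil$, so that $\delta m\le4h/J$. Split $\{1,\dots,n\}$ into its $m$ residue classes $\mathcal I$ modulo $m$. Each has at most $J$ elements. By convexity,
\begin{equation}\label{jensen}
e^{\delta A_n}\le\frac1m\sum_{\mathcal I}\ \sum_{s\in\{-1,1\}^{\mathcal I}}\exp\Big(\delta m\sum_{i\in\mathcal I}s_iV_i\Big).
\end{equation}
Fix $\mathcal I$ and $s$. On $\{V_n=0\}$, the last exponent equals $\sum_jf_jU_j$, where
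\[
f_j=f^\circ+\delta m\sum_{i\in\mathcal I,\,i\ge j}s_i
\]
and the constant $f^\circ$ is arbitrary. We have $|f_j-f_{j'}|\le\delta(|j-j'|+m)$. So the sequence $\hat f_j=\min_{j'}(f_{j'}+\delta|j-j'|)$ is $\delta$-Lipschitz and satisfies $|f_j-\hat f_j|\le4h/J$.

Choose $f^\circ$ so that $\hat f$ has median $0$, the median being the average of the two middle values when $n$ is even. The decreasing rearrangement $f^*$ of $\hat f$ is also $\delta$-Lipschitz. Thus $f_j^*$ lies between $0$ and $g_j$ for every $j$. For $J$ large, $f$ is therefore admissible and $\sum\Ll(f_j)\le\sum\Ll(f_j^*)+C\rho/J$. Applying Lemma \ref{llt} to the last third of the increments, we get
\begin{equation}\label{oneterm}
\bE_\beta\big(e^{\sum f_jU_j};\cB,V_n=0\big)\le Cn^{-1/2}\,e^{\sum\Ll(f_j^*)+C\rho/J}\,\bQ_f(\cB).
\end{equation}
Note that $\Ll(f^*_j)\le\Ll(g_j)$ for all $j$. Let $\eta_1=\eta_0/6$. There are two cases.

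Suppose that $\max\hat f\le(1-\eta_1)h$ or $\min\hat f\ge-(1-\eta_1)h$. Then at least $\lfloor\eta_1n/4\rfloor$ indices satisfy $|f_j^*|\le(1-\eta_1)h$ and $|g_j|\ge(1-\eta_1/2)h$. Hence $\sum\Ll(f_j^*)\le\sum\Ll(g_j)-c\eta_1^2\rho$.

Otherwise, since $\cB$ is invariant under $V\mapsto-V$, we may assume that $\hat f$ reaches its maximum before its minimum. By the Lipschitz bound these two points are at least $(1-\eta_1)n$ apart, so each is within $\eta_1n$ of an end. It follows that $\hat f_1-g_1\ge-3\eta_1h$ and $\hat f_n-g_n\le3\eta_1h$. The sequence $\hat f-g$ is nondecreasing, so $|\hat f_j-g_j|\le3\eta_1h$ for all $j$. If $J\ge8/\eta_0$, Lemma \ref{drift} gives $\bQ_f(\cB)\le e^{-c\rho}$.

In both cases \eqref{oneterm} is at most $Cn^{-1/2}\exp(n\Lambda(h)-c\rho+C\rho/J)$, with $c,C$ independent of $J$. Fix $J$ large enough. The total weight of the terms in \eqref{jensen} is at most $2^J$, which proves \eqref{expmom}.
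\end{proof}

Let $\cP=\{V_i>0\text{ for all }k\le i\le n-k\}$. By Lemma \ref{sign} and time reversal, the event $\{V_n=0,A_n=a\}$ is covered by $\cP$ and its mirror image $-\cP$, up to a set of probability $o(n^{-2}e^{-I})$. By symmetry it is enough to study $\cP$.

\subsection{From the geometric area to the algebraic area}\label{sec:ends}
Let $V_i'=-(U_n+\dots+U_{n-i+1})$. Under $\bQ$ this walk has the same law as $V$, and $V_i'=V_{n-i}$ on $\{V_n=0\}$. With $x^-=\max(-x,0)$, put
\[
D=\sum_{i=1}^k\big(V_i^-+(V_i')^-\big),\qquad\cT=\{V_n=0,\ Y_n=a-2D\}.
\]
On $\cP\cap\{V_n=0\}$ we have $A_n=Y_n+2D$. So, for every bounded function $F$ of the path,
\begin{equation}\label{change}
\bE_\beta(F;\cP,V_n=0,A_n=a)=e^{-I+O(1/n)}\,\bQ\big(Fe^{2\delta D};\cP\cap\cT\big).
\end{equation}
The variable $D$ depends only on the first $k$ and the last $k$ increments. Let $W\subset(k,n-k]$ be an interval of at least $\gep n$ indices. By Lemma \ref{llt},
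\begin{equation}\label{key}
\bQ\big(\cT\mid(U_j)_{j\notin W}\big)\le C_\gep n^{-2}.
\end{equation}

For $j\le k$ we have $\frac45h\le g_j\le h$, and so $\bQ(e^{-hU_j})=e^{\Ll(g_j-h)-\Ll(g_j)}\le e^{-ch^2}$. Thus $(e^{-hV_i})_{i\le k}$ is a supermartingale. For $i\le k$ and $x\ge0$, this gives
\begin{equation}\label{super}
\bQ\Big(\min_{i\le j\le k}V_j\le-x\Big)\le e^{-hx-ch^2i}.
\end{equation}
It follows that
\begin{equation}\label{Dsmall}
\bQ(D)\le Ch^{-3},\qquad\delta\,\bQ(D)\le C/\rho,\qquad n^{-3/2}\,\bQ(D)\le C\rho^{-3/2}.
\end{equation}
Moreover $4\delta D\le\frac45h\,(\max_{i\le k}V_i^-+\max_{i\le k}(V_i')^-)$, and the two maxima are independent. By \eqref{super}, $\bQ(e^{4\delta D})\le C$. So $e^{2\delta D}$ is uniformly integrable and tends to $1$ in probability. By \eqref{key},
\[
\bQ(e^{2\delta D}-1;\cT)\le Cn^{-2}\,\bQ(e^{2\delta D}-1)=o(n^{-2}).
\]

On $\cT\setminus\cP$, one of $V$ and $V'$ is nonpositive somewhere in $[k,n/2]$. Use Lemma \ref{drift} for that walk, and \eqref{key} with $W$ in the other half. This gives $\bQ(\cT\setminus\cP)\le Cn^{-2}e^{-c\rho}$. Hence \eqref{change} becomes, uniformly in $|F|\le1$,
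\begin{equation}\label{reduce}
\bE_\beta(F;\cP,V_n=0,A_n=a)=e^{-I}\big(\bQ(F;\cT)+o(n^{-2})\big).
\end{equation}

\subsection{Proof of Proposition \ref{large} (Large geometric area)}\label{sec:gauss}
The sequences $\Ll'(g_j)$ and $\Ll''(g_j)$ are bounded and have bounded variation, so their alternating partial sums are bounded. By the invariance principle for independent increments, under $\bQ$,
\[
\Xi_n(s):=n^{-1/2}\big(V_{\lfloor ns\rfloor}-n\gamma_h(s),\ 2M_{\lfloor ns\rfloor}\big)
\]
converges to $(\tilde\xi,\xi)$, where $\tilde\xi$ is an independent copy of $\xi$. The vector $(n^{-1/2}V_n,\,n^{-3/2}(Y_n-a))$ converges jointly with it to $(\tilde\xi(1),\int_0^1\tilde\xi)$. Let $\varphi_0$ be the density of this limit at the origin. The variables $\tilde\xi(1)$ and $\int_0^1\tilde\xi-\frac12\tilde\xi(1)$ are independent, and their variances are the limits of $\Ll'(h)/h$ and $\Lambda''(h)/4$. So
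\[
\varphi_0=\lim\frac1\pi\sqrt{\frac h{\Ll'(h)\Lambda''(h)}}\in(0,\infty).
\]

Fix a small $\gep>0$ and let $W=(n/2-\gep n,n/2+\gep n]$. Let $\Theta_n$ be the centred contribution to $(n^{-1/2}V_n,n^{-3/2}Y_n)$ of the increments outside $W$. Let $\varphi_\gep$ be the limiting Gaussian density of the centred contribution of those inside $W$. It is bounded and Lipschitz. By Lemma \ref{llt}, \eqref{mid} and \eqref{Dsmall},
\begin{equation}\label{density}
n^2\,\bQ\big(\cT\mid(U_j)_{j\notin W}\big)-\varphi_\gep(-\Theta_n)\to0\quad\text{in }L^1(\bQ).
\end{equation}
Let $F$ be a bounded continuous functional that depends only on the increments of the path outside $(\frac12-\gep,\frac12+\gep)$. Then \eqref{density} gives
\begin{equation}\label{fdd}
n^2\,\bQ\big(F(\Xi_n);\cT\big)\to\varphi_0\,\bE\,F(\xi^c,\xi).
\end{equation}
Take $F=1$. With \eqref{reduce} and Section \ref{sec:sign}, this proves (i). The factor $2$ accounts for $\cP$ and $-\cP$.

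We turn to (ii). By \eqref{key} and \eqref{fdd}, the increments outside any interval $W$ as in \eqref{key} have, under $\bQ(\cdot\mid\cT)$, a bounded density with respect to their law under $\bQ$. The choices $W=(0.7n,0.8n]$ and $W=(0.2n,0.3n]$ control the modulus of continuity of $\Xi_n$ on $[0,0.6]$ and on $[0.4,1]$. So $\Xi_n$ is tight under $\bQ(\cdot\mid\cT)$, with continuous limit points. Letting $\gep\to0$ in \eqref{fdd} identifies the limit as $(\xi^c,\xi)$. On $\cP$, \eqref{super} shows that $\max_i(|V_i|-V_i)$ is of order $1/h=o(\sqrt n)$ in probability. Passing from $\cP$ to $-\cP$ only changes the sign of $M$, which leaves the limit law unchanged. With \eqref{reduce}, this proves (ii).

For (iii), let $\tau$ and $\tau'$ be the last times in $[0,k]$ at which $V$ and $V'$ are nonpositive. On $\cP\cap\cT$, the number of monomers outside the central bead is
\begin{equation}\label{outside}
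\sum_{i=1}^\tau(|V_i|+1)+\sum_{i=1}^{\tau'}(|V'_i|+1).
\end{equation}
Let $k'=\lfloor Kh^{-2}\rfloor=o(n)$. By \eqref{super} and \eqref{key}, we have $\tau,\tau'\le k'$ outside an event of $\bQ(\cdot\mid\cT)$-probability $Ce^{-cK}$.

The first $k'$ and last $k'$ increments contribute $o(1)$ to $\Theta_n$ in probability, so they may be removed from $\Theta_n$ in \eqref{density}. Their joint law under $\bQ(\cdot\mid\cT)$ is therefore within $o(1)$, in total variation, of their law under $\bQ$. Since $\sum_{j\le k'}(g_j-h)^2\le CK^3\rho^{-2}$, \eqref{pinsker} allows us to replace $(V_i)_{i\le k'}$ and $(V_i')_{i\le k'}$ by two independent walks with constant tilt $h$. Letting $K\to\infty$, we find that the law of \eqref{outside} is within $o(1)$ of that of the sum of two independent copies of $R_{\beta,h}$.

By Lemma \ref{lemR} this sum is of order $h^{-3}$, whereas $a\asymp\rho^2h^{-3}$. The central bead is thus the largest with probability tending to $1$, and (iii) follows. \qed

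\end{document}
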